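\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-2}
\usepackage{bm}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Vl}{V_{\mathrm{left}}}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}

\title{Traveling fronts in self-replicating polymers with an arbitrary number of internal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cytoskeletal networks expand because their filaments switch between states of persistent motion and nucleate new filaments. The expansion velocity is known for point particles with any number of states. Polymers, however, disappear when they shrink to zero length, and their velocity has been computed only for two states and one static end. Here, we solve a model that contains both cases and allows any number of growing, pausing, and shrinking states with both ends moving. The velocity is given by the leading eigenvalue of a finite matrix, and we prove that the nonlinear dynamics selects this velocity whenever crowding does not enhance nucleation. For a broad class of polymers, we find a persistent random walk with exactly the same velocity at all nucleation rates. This mapping solves the general two-state polymer in closed form, whereas no general formula in radicals exists for three or more states. We also show that the velocity jump at the onset of growth is insensitive to multistep catastrophe, and that an effective death rate can miss the jump altogether.
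\end{abstract}

\maketitle

\section{Introduction}

Objects that move and multiply invade empty space as traveling fronts~\cite{vanSaarloos}. When the motion is persistent, the front velocity depends on the internal states of these objects and cannot be inferred from a diffusion constant. Microtubule asters are an example: their filaments alternate between growth and shrinkage~\cite{Dogterom} and stimulate the nucleation of other filaments~\cite{IKM}.

For point particles, the theory is well developed. Ishihara, George, Cornelius, and Korolev~\cite{IGCK} showed how to compute the velocity for any number of states and solved the two-state model in closed form, assuming that the front is pulled, i.e.\ governed by the linearized equations. Rigorous results are available for kinetic equations with particular reaction terms~\cite{Schwetlick,BCN,BC} and for multitype branching processes and their associated monotone equations~\cite{LRSY}.

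Polymers fall outside these theories because their survival depends on their length, which records their entire history. The velocity is known for two-state polymers with a static end~\cite{IKM}. Ref.~\cite{IGCK} approximated this solution by a particle model with an effective death rate and found agreement at the onset of growth, but deviations above it. Real filaments also pause, treadmill, and pass through several stages before a catastrophe~\cite{Gardner,Jemseena}, and recent models of branching networks include filament transport~\cite{Lavi}. The general theory of age-structured populations~\cite{BMD,Biggins} expresses the linear velocity through the lifetime distribution of offspring, but leaves that distribution to be determined. Whether the linear velocity is selected is a separate question, because logistic nucleation violates the comparison principle. This obstacle has been overcome for scalar integral equations~\cite{Thieme} and for reaction-diffusion systems~\cite{Girardin}, by means of monotone minorants and parabolic regularity respectively. Neither tool is at hand when several ballistic states compete.

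Here, we extend the $N$-state solution of Ref.~\cite{IGCK} from particles to polymers, and we replace the assumption of a pulled front by a proof. The length variable is eliminated exactly using the matrix Riccati equation of fluid queues~\cite{Rogers,Latouche,Bean}; see Ref.~\cite{Williams} for a related use in a two-state branching process. The nonlinear problem is treated with a lower bound on the density that holds however strongly nucleation is suppressed.

The solution shows when polymers are equivalent to particles. The discrepancy found in Ref.~\cite{IGCK} vanishes if the effective death rate is taken proportional to the nucleation rate. If shrinking polymers also nucleate, the equivalent particle has a modified velocity as well. Finally, we obtain the minimal, or gap, velocity for any number of states and identify microscopic details on which it does not depend.

\section{Phenomenological description: Counting offspring at the leading edge}

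Consider first a single type of individual that produces offspring at age~$\tau$ and at displacement~$y$ from its birthplace with intensity $\mu(d\tau,dy)$. If births follow the profile $e^{st-\kappa x}$, the next generation follows the same profile multiplied by
\begin{equation}
\Phi(s,\kappa)=\int e^{-s\tau+\kappa y}\,\mu(d\tau,dy).
\end{equation}
When $\Phi\le1$, the population cannot outrun this profile, which moves with velocity $s/\kappa$. The linear spreading velocity is that of the slowest such profile~\cite{BMD,Biggins}. Our tasks are to evaluate $\Phi$ for polymers and to show that this velocity is attained in the presence of crowding.

\section{A general framework for replicating polymers with multiple states}

\subsection{Mechanistic formulation}

A polymer has a tip position $x$, a length $l>0$, and a state $\alpha\in\{1,\dots,N\}$. In state~$\alpha$, the tip moves with velocity $v_\alpha$ and the length changes at rate $u_\alpha$, so the other end moves with velocity $v_\alpha-u_\alpha$. States with positive, zero, and negative $u_\alpha$ are called growing, pausing, and shrinking. The set of growing states is $\cP$, and it has $p\ge1$ elements. Polymers switch from $\beta$ to $\alpha$ at rate $f_{\alpha\beta}\ge0$, are destroyed at rate $d_\alpha\ge0$, and disappear when their length reaches zero. We set $f_{\alpha\alpha}=-\sum_{\beta\ne\alpha}f_{\beta\alpha}$ and $M_{\alpha\beta}=f_{\alpha\beta}-d_\alpha\delta_{\alpha\beta}$. Throughout, we assume that every state can be reached from every other by switching and that the $v_\alpha$ are not all equal.

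With $\bu=\mathrm{diag}(u_\alpha)$ and $\bv=\mathrm{diag}(v_\alpha)$, the vector of densities $\rho(t,x,l)$ obeys
\begin{equation}
\frac{\partial\rho}{\partial t}+\bv\frac{\partial\rho}{\partial x}+\bu\frac{\partial\rho}{\partial l}=M\rho,
\qquad u_\alpha\rho_\alpha(t,x,0)=q_\alpha(t,x)\quad\text{for }\alpha\in\cP.
\label{eq:model}
\end{equation}
New polymers are nucleated at the tips of existing ones:
\begin{equation}
q=S+R(n)\,n,\qquad n(t,x)=\int_0^\infty\rho(t,x,l)\,dl.
\label{eq:nucleation}
\end{equation}
The system is empty for $t\le0$ and is seeded by a bounded source $S(t,x)\ge0$ with compact support and nonzero integral. The $p\times N$ matrix $R(n)$ is nonnegative, bounded, and locally Lipschitz. We write $R=R(0)\ne0$ and $|n|=\sum_\alpha n_\alpha$. Inequalities between matrices are meant entrywise.

Crowding does not enhance nucleation if
\begin{equation}
R(n)\le R\quad\text{for all }n\ge0.
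\label{eq:noAllee}
\end{equation}
This condition requires no monotonicity. It includes the logistic laws of Refs.~\cite{IKM,IGCK}, with the rates set to zero above the carrying capacity.

Both earlier models are special cases. For $u_\alpha=1$, the length is irrelevant, and integration over~$l$ gives the $N$-state particle model of Ref.~\cite{IGCK} with the low-density rate matrix $\Lambda=M+R$. For $\bu=\bv$, one end is static, and we call the polymers \emph{anchored}. The model of Ref.~\cite{IKM} describes anchored polymers with $N=2$.

\subsection{Reduced formulation}

Let $G_{\alpha\beta}(d\tau,dy)$ be $d\tau$ times the probability that a polymer born in state $\beta\in\cP$ is alive at age $\tau$, is in state $\alpha$, and has its tip displaced by~$dy$. Integration along characteristics turns equation~(\ref{eq:model}) into a convolution in space and time,
\begin{equation}
n=G*q.
\label{eq:renewal}
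\end{equation}
By a solution we mean the solution of equations~(\ref{eq:nucleation}) and~(\ref{eq:renewal}) given by Picard iteration, which is nonnegative and bounded on bounded time intervals. The multiplication factor per generation is now
\begin{equation}
\Phi(s,\kappa)=\text{spectral radius of }R\hat G(s,\kappa),\qquad
\hat G(s,\kappa)=\int e^{-s\tau+\kappa y}G(d\tau,dy),
\end{equation}
with $\Phi=\infty$ if $\hat G$ diverges.

\subsection{Exact solution for the front velocity}

For a matrix with nonnegative off-diagonal entries, let $\lambda(\cdot)$ denote the leading eigenvalue, which is real. For real $s$ and $\kappa$, consider the following equations for an $N\times p$ matrix $H\ge0$ and a $p\times p$ matrix $K$:
\begin{equation}
(M+\kappa\bv-s)H=\bu HK,\qquad(\bu H)_\cP=I.
\label{eq:Riccati}
\end{equation}
The subscript $\cP$ selects the rows of the growing states. These rows express $K$ linearly through~$H$, so equation~(\ref{eq:Riccati}) is a quadratic system for the remaining $p(N-p)$ entries of~$H$. Let $\cD$ be the set of points $(s,\kappa)$ at which it has a solution with
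\begin{equation}
\lambda(K+RH)\le0.
\label{eq:dispersion}
\end{equation}
Appendix~\ref{app:length} shows that $\cD=\{\Phi\le1\}$ and that only the smallest solution $H$ needs to be tested.

\medskip
\noindent\textbf{Main result.} \emph{Suppose that $(0,0)\notin\cD$, and define}
\begin{equation}
V=\inf_{(s,\kappa)\in\cD,\ \kappa>0}\frac{s}{\kappa},\qquad
\Vl=\sup_{(s,\kappa)\in\cD,\ \kappa<0}\frac{s}{\kappa}.
\label{eq:V}
\end{equation}
\emph{Then $\Vl<V$. For every state $\alpha$ and all $\Vl<c'\le c''<V$,}
\begin{equation}
\liminf_{t\to\infty}\ \inf_{c't\le x\le c''t}n_\alpha(t,x)>0.
\label{eq:persist}
\end{equation}
\emph{If condition~(\ref{eq:noAllee}) also holds, then $n$ decays exponentially in time, uniformly on $x\ge ct$ for every $c>V$ and on $x\le ct$ for every $c<\Vl$.}
\medskip

The proof is in Appendices~\ref{app:kernel}--\ref{app:nonlinear}. Thus, $V$ is the velocity of the right edge under condition~(\ref{eq:noAllee}), and it is a lower bound for any other density dependence. The hypothesis $(0,0)\notin\cD$ marks the onset of growth: if $\Phi(0,0)<1$ and condition~(\ref{eq:noAllee}) holds, then $n\to0$ uniformly.

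For particles, $H=I$ and $K=M+\kappa\bv-s$. We recover the familiar expression
\begin{equation}
V=\inf_{\kappa>0}\frac{\lambda(\Lambda+\kappa\bv)}{\kappa},
\label{eq:particle}
\end{equation}
now as a statement about the nonlinear model.

For anchored polymers, a change in $\kappa$ leaves $H$ unchanged and shifts $K$ by the same amount. Let $(H_s,K_s)$ be the smallest solution at $\kappa=0$, which exists for all $s>0$ because $\hat G(s,0)$ is finite. Since $y=l>0$, no point with $s\le0<\kappa$ belongs to $\cD$, and
\begin{equation}
\frac1V=\sup_{s>0}\frac{-\lambda(K_s+RH_s)}{s}.
\label{eq:anchored}
\end{equation}
The matrices $H_s$ and $K_s$ do not depend on nucleation and can be obtained by standard algorithms~\cite{Latouche}.

\section{Polymers as persistent random walks}

\subsection{An exact effective death rate}
\label{sec:death}

Suppose that each growing state replicates itself at a rate proportional to its elongation rate, $R_{\alpha\beta}=b\,u_\alpha\delta_{\alpha\beta}$. This covers every model with one growing state in which only growing tips nucleate, regardless of the number of pausing and shrinking states. Appendix~\ref{app:mapping} shows that such polymers have \emph{exactly} the same onset of growth and the same front velocities as particles with velocities $v_\alpha$ and
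\begin{equation}
\Lambda=M+b\,\bu.
\label{eq:mapping}
\end{equation}
Loss at zero length is therefore equivalent to an extra death rate $b|u_\alpha|$ in each shrinking state.

Consider the anchored two-state model with speeds $v_\pm$, switching rates $f_\pm$ out of the two states, nucleation rate $R_+$, and no other loss. The exact effective death rate is
\begin{equation}
d_-^{\mathrm{eff}}=\frac{v_-}{v_+}R_+.
\label{eq:deff}
\end{equation}
At the critical nucleation rate $R_+=f_+-v_+f_-/v_-$, it coincides with the constant $f_+v_-/v_+-f_-$ used in Ref.~\cite{IGCK}. At higher nucleation rates, that constant is too small. This accounts for both the agreement at the onset and the deviations above it.

\subsection{Closed-form solution for two states}
\label{sec:two}

The general polymer with one growing and one non-growing state has ten parameters. These are the tip velocities $v_+$ and $-v_-$, the elongation rates $u_+>0$ and $-u_-\le0$, the switching rates $f_\pm$, the death rates $d_\pm$, and the rates $R_\pm$ at which the two kinds of tips nucleate. Define
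\begin{equation}
\eta=\frac{u_-}{u_+},\qquad\chi=\frac{\eta R_-}{f_-+R_-}.
\end{equation}
This polymer has the same onset of growth and front velocities as a particle with
\begin{equation}
\begin{aligned}
v_1&=v_+, &\quad \Lambda_{11}&=R_+-f_+-d_+, &\quad \Lambda_{12}&=f_-+R_-,\\
v_2&=\frac{\chi v_+-v_-}{1+\chi}, & \Lambda_{22}&=\frac{\chi\Lambda_{11}-f_--d_--\eta R_+}{1+\chi}, & \Lambda_{21}&=\frac{f_+}{1+\chi};
\end{aligned}
\label{eq:twomap}
\end{equation}
see Appendix~\ref{app:mapping}. Nucleation by shrinking tips thus changes the velocity of the equivalent particle as well as its rates.

Let $v_++v_->0$. Above the onset, $V=v_+$ if $\Lambda_{11}\ge0$, and otherwise
\begin{equation}
V=v_+-\frac{v_++v_-}{1+\chi}\,\frac{\zeta^2}{1+\zeta^2},\qquad
\zeta=\frac{-\Lambda_{11}}{\sqrt{\Lambda_{12}\Lambda_{21}}+\sqrt{\Lambda_{12}\Lambda_{21}-\Lambda_{11}\Lambda_{22}}}.
\label{eq:twoV}
\end{equation}
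The aster velocity of Ref.~\cite{IKM} is the case $u_\pm=v_\pm$ and $d_\pm=R_-=0$.

\subsection{No formula in radicals for three or more states}
\label{sec:galois}

Equation~(\ref{eq:twoV}) and the two-state formula of Ref.~\cite{IGCK} have no analog for larger $N$, even for particles. Fix distinct $v_\alpha$ and a generic matrix $\Lambda^0$, and let $\Lambda=\Lambda^0+aI+b\bv$. In the region where the population grows and $V<\max_\alpha v_\alpha$, the velocity is an algebraic function of $(a,b)$ of degree $N(N-1)$, and its Galois group is the full symmetric group (Appendix~\ref{app:galois}). For $N\ge3$, it therefore cannot be written using arithmetic operations and roots. This is why the general solution takes the form of an eigenvalue problem.

\section{Gap velocity in polymers with multiple states}

\subsection{Anchored polymers always have a gap}

Suppose that individual polymers are short-lived, meaning that some $d_\alpha>0$ or that the mean of $u_\alpha$ in the stationary distribution of the switching process is negative. Write $R=rR_0$. Growth begins at the value $r^{\gap}>0$ at which $\Phi(0,0)=1$. As $r$ decreases to $r^{\gap}$, both $V$ and $\Vl$ tend to
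\begin{equation}
V^{\gap}=-\frac{\partial_\kappa\Phi(0,0)}{\partial_s\Phi(0,0)}=\frac{\langle y\rangle}{\langle\tau\rangle},
\label{eq:gap}
\end{equation}
where the averages are over nucleation events, with the weights given in Appendix~\ref{app:gap}. For anchored polymers, this is the mean length of a parent divided by its mean age. It is strictly positive for every switching network and every matrix $R_0$. For particles, $\langle y\rangle$ can have either sign or vanish.

The distinction matters already for two states. Take anchored polymers with $d_\pm=R_+=0$ and $v_-f_+>v_+f_-$, so that only shrinking tips nucleate. At the onset, $\Lambda_{11}\Lambda_{22}=\Lambda_{12}\Lambda_{21}$ and $\zeta^2=\Lambda_{11}/\Lambda_{22}$, which gives
\begin{equation}
R_-^{\gap}=\frac{v_-}{v_+}f_+-f_-,\qquad
V^{\gap}=\frac{v_+(v_-f_+-v_+f_-)}{v_+f_++2v_-f_+-v_+f_-}>0.
\end{equation}
Now take particles with the same velocities and rates, and add death in the shrinking state. To match the onset, we must choose $d_-=f_+v_-/v_+-f_-$, the value in Ref.~\cite{IGCK}. Their gap velocity is then
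\begin{equation}
\frac{(f_-+d_-)v_+-f_+v_-}{f_++f_-+d_-}=0.
\end{equation}
Hence, an effective death rate in the shrinking state does not always explain the velocity jump.

\subsection{Multistep catastrophe does not change the onset}
\label{sec:aging}

The growth phases of microtubules are not exponentially distributed~\cite{Gardner}. To describe this aging, consider anchored polymers with $d_\alpha=0$ and any number of growing states, connected in any way. All growing states have speed $v_+$ and nucleate at total rate $R_+$. There is one shrinking state, which has speed $v_-$ and rescue rate $f_-$ and does not nucleate. Nucleated and rescued polymers enter the growing states with the same probabilities.

Let $\theta_1$ be the mean duration of a growth phase, and assume that $v_+\theta_1<v_-/f_-$. Then (Appendix~\ref{app:gap})
\begin{equation}
R_+^{\gap}=\frac1{\theta_1}-\frac{v_+}{v_-}f_-,\qquad
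V^{\gap}=\frac{v_+v_-(v_--v_+f_-\theta_1)}{v_-^2+v_+^2f_-\theta_1}.
\label{eq:aging}
\end{equation}
These are the two-state results of Ref.~\cite{IKM} with $f_+=1/\theta_1$. Aging changes both $\langle y\rangle$ and $\langle\tau\rangle$, but by the same factor.

\section{Discussion}

We obtained the front velocity of self-replicating polymers with any number of states and proved that it is selected by the nonlinear dynamics. The particle model of Ref.~\cite{IGCK} and the tip-nucleation model of Ref.~\cite{IKM} are special cases, so the result also justifies the linearization used in those studies for logistic replication.

Two consequences are relevant to experiments. First, the front velocity of polymers that nucleate from a single growing state can be computed from a particle model with no loss of accuracy. Second, Ref.~\cite{IKM} used the measured gap velocity to estimate the rescue rate. Equation~(\ref{eq:aging}) shows that this relation survives multistep catastrophe under the assumptions of Sec.~\ref{sec:aging}, provided that the catastrophe rate is defined as the inverse mean growth time.

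Our analysis is deterministic and one-dimensional, and it assumes that nucleation occurs at tips and is the only density-dependent process. We determined the rate of expansion, but not the profile behind the front. When crowding enhances nucleation, we obtained only a lower bound on the velocity.

\appendix

\section{Lower bounds on the polymer kernel}
\label{app:kernel}

Consider the probability vectors $\pi$ with all $\pi_\alpha>0$ and $\sum_\alpha u_\alpha\pi_\alpha>0$. They form a nonempty, convex, relatively open set, so the values of $\sum_\alpha v_\alpha\pi_\alpha$ fill an open interval $(c_{\min},c_{\max})$. Let
\[
\cC=\{(\tau,y):\tau>0,\ c_{\min}\tau<y<c_{\max}\tau\}.
\]
A living polymer has positive length, so $G$ is supported in the closure of $\cC$.

\subsection{Steering a polymer}

Fix $\ell>0$ and a compact set $E\subset\cC$. We claim that there is $\gamma>0$ with the following property. A polymer of length at least $\ell$, in any state, is alive after time $\tau$, in any prescribed state, and displaced by $dy$ with probability at least $\gamma\,1_E(\tau,y)\,dy$.

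Take $(\tau_0,y_0)\in E$ and a vector $\pi$ as above with mean velocity $y_0/\tau_0$. Choose a sequence of allowed switches from the initial to the final state that contains a marked visit to every state, with the marked visits to growing states coming first. Assign the duration $\tau_0\pi_\alpha$ to the marked visit to $\alpha$ and zero duration to all unmarked visits. The length first rises and then decreases or stays constant, ending above its initial value. It is therefore never below~$\ell$.

Now give the unmarked visits small positive durations, and restore $(\tau_0,y_0)$ by adjusting two marked visits with different velocities. For all durations in a small ball around the resulting vector, the length stays above $\ell/2$ and the probability density of the history is bounded below. The map from durations to $(\tau,y)$ is linear and onto, so the claim holds near $(\tau_0,y_0)$. Compactness extends it to~$E$.

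\subsection{A bound that is independent of crowding}

A surviving polymer may be too short to be steered, so we give it a reserve of length at birth. Choose $\delta>0$ such that $E-\delta(1,v_\beta)\subset\cC$ for all $\beta\in\cP$. Let a newborn stay in its initial state $\beta$ for time $\delta$, which has probability $e^{M_{\beta\beta}\delta}$. Next, let it follow any history, possibly of zero duration, that would keep a newborn alive. Its length is then at least $u_\beta\delta$, and it can be steered by any vector in $E-\delta(1,v_\beta)$.

Omitting the middle stage gives the first inequality below. Keeping it and averaging over the steering time at fixed total age gives the second:
\begin{equation}
G_{\alpha\beta}\ge\gamma\,1_E,\qquad G_{\alpha\beta}\ge\gamma\,1_E*\sum_{\alpha'}G_{\alpha'\beta}.
\label{eq:minor}
\end{equation}
Here $\gamma>0$ is a new constant, and $1_E$ stands for the area measure on $E$. We convolve with $q\ge0$ and write $z=(t,x)$. For some $\gamma_E>0$ and all $z$ and $\alpha$,
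\begin{equation}
n_\alpha(z)\ge\gamma_E\int_{z-E}\big(|n|+|q|\big).
\label{eq:harnack}
\end{equation}

\subsection{Properties of $\Phi$}

By equation~(\ref{eq:minor}), the entries in each column of $\hat G$ are positive and are finite or infinite together. Different columns are also comparable: a polymer born in $\beta$ is alive in $\beta'$ at age one with positive probability, and extra length cannot shorten its life. Thus, all entries of $\hat G$ are finite or infinite together.

Let $\cI\subset\cP$ label the nonzero rows of $R$. The other rows of $R\hat G$ vanish, so $\Phi$ is the Perron root of its positive $\cI\times\cI$ block. In particular, $\Phi$ decreases strictly with $s$ wherever it is finite. For $T\ge2$, define
\begin{equation}
\mu_T=(1-1/T)\,1_{\tau\le T}\,(RG)_{\cI\times\cI},
\label{eq:trunc}
\end{equation}
and let $\Phi_T(s,\kappa)$ be the Perron root of its transform. The functions $\Phi_T$ are continuous and increase to $\Phi$. They are log-convex by Kingman's theorem that a nonnegative matrix with log-convex entries has a log-convex spectral radius~\cite{Kingman}. Hence, $\{\Phi\le1\}$ is closed and convex.

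\section{Elimination of the polymer length}
\label{app:length}

The matrix-exponential form derived here is classical for fluid queues~\cite{Rogers,Latouche,Bean}. We give a proof because we need it for all real $(s,\kappa)$ at which $\hat G$ converges.

Let $A=M+\kappa\bv-s$, and let $F\ge0$ be its off-diagonal part. Write $\hat G=\int_0^\infty g(l)\,dl$, where $g(l)$ is the contribution of polymers of length~$l$. Summation over the number of switches shows that $g$ is the smallest solution, with values in $[0,\infty]$, of
\begin{equation}
g_{\alpha\beta}(l)=\frac{\delta_{\alpha\beta}}{u_\beta}e^{A_{\beta\beta}l/u_\beta}
+\int_0^{t_\alpha(l)}e^{A_{\alpha\alpha}t}(Fg)_{\alpha\beta}(l-u_\alpha t)\,dt.
\label{eq:g}
\end{equation}
Here $t_\alpha(l)=l/u_\alpha$ for $\alpha\in\cP$, and $t_\alpha(l)=\infty$ otherwise. By iteration, $g$ also lies below every nonnegative supersolution, i.e.\ every function that satisfies equation~(\ref{eq:g}) with $\ge$ in place of equality.

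\subsection{Solutions of the Riccati equation bound $g$}

Let $(\tilde H,\tilde K)$ solve equation~(\ref{eq:Riccati}) with $\tilde H\ge0$. The off-diagonal entries of $\tilde K=(A\tilde H)_\cP$ are nonnegative, so $\tilde g=\tilde He^{\tilde Kl}\ge0$. Since $\bu\tilde g'=A\tilde g$,
\[
\frac{d}{dt}\left[e^{A_{\alpha\alpha}t}\tilde g_{\alpha\beta}(l-u_\alpha t)\right]=-e^{A_{\alpha\alpha}t}(F\tilde g)_{\alpha\beta}(l-u_\alpha t).
\]
Integration up to $t_\alpha(l)$ shows that $\tilde g$ is a supersolution. Therefore,
\begin{equation}
g(l)\le\tilde He^{\tilde Kl}.
\label{eq:gbound}
\end{equation}

\subsection{The bound is attained when $\hat G$ is finite}

Let $W(l)=(\bu g(l))_\cP$. Since $g$ is integrable, equation~(\ref{eq:g}) shows that $W$ is continuous and $W(0)=I$. We claim that
\begin{equation}
g(l+l')=g(l')W(l).
\label{eq:semigroup}
\end{equation}
Fix $l$. As a function of $l'$, the left side solves equation~(\ref{eq:g}) with the source term multiplied on the right by $W(l)$. The right side is the smallest such solution, which gives one inequality. For the other, let $g^*$ equal $g$ on $(0,l]$ and $g(\cdot-l)W(l)$ on $(l,\infty)$. It is a supersolution on $(0,l]$ because $g^*\le g$. It is a solution on $(l,\infty)$ because lengths below $l$ enter there only through the inflow $W(l)$. Hence $g\le g^*$, and the claim follows.

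The growing rows of equation~(\ref{eq:semigroup}) show that $W$ is a continuous matrix semigroup, so $W=e^{Kl}$. Since $g$ is finite almost everywhere, equation~(\ref{eq:semigroup}) then gives $g=He^{Kl}$ with $H=g(0^+)\ge0$. Differentiating equation~(\ref{eq:g}) yields $u_\alpha g_{\alpha\beta}'=(Ag)_{\alpha\beta}$ when $u_\alpha\ne0$. For a pausing state, finiteness forces $A_{\alpha\alpha}<0$, and equation~(\ref{eq:g}) reads $(Ag)_{\alpha\beta}=0$. Thus, $(H,K)$ solves equation~(\ref{eq:Riccati}), and it is the smallest solution by equation~(\ref{eq:gbound}).

Integrability of $W$ implies
\begin{equation}
\lambda(K)<0,\qquad\hat G=H(-K)^{-1}.
\label{eq:Ghat}
\end{equation}
Moreover, $(-K)^{-1}=(\bu\hat G)_\cP$ is positive, so $K$ is irreducible.

\subsection{Proof that $\cD=\{\Phi\le1\}$}

Suppose that $\hat G$ is finite, and let $w$ be a positive left eigenvector of $K+RH$. Multiplying its eigenvalue equation by $(-K)^{-1}$ gives
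\[
wR\hat G=w+\lambda(K+RH)\,w(-K)^{-1}.
\]
Therefore, $\Phi-1$ has the sign of $\lambda(K+RH)$. In particular, $\{\Phi\le1\}\subset\cD$.

Conversely, let $(\tilde H,\tilde K)$ satisfy equations~(\ref{eq:Riccati}) and~(\ref{eq:dispersion}). Equation~(\ref{eq:gbound}) and the positivity of $\hat G$ show that $\tilde K$ is irreducible and $R\tilde H\ne0$. Hence $\lambda(\tilde K)<\lambda(\tilde K+R\tilde H)\le0$, and $\hat G$ is finite by equation~(\ref{eq:gbound}). The smallest solution has $H\le\tilde H$ and $K\le\tilde K$. It thus satisfies equation~(\ref{eq:dispersion}) too, and $\Phi\le1$.

\section{Velocity selection in the nonlinear model}
\label{app:nonlinear}

\subsection{Upper bound and extinction}

Condition~(\ref{eq:noAllee}) gives $q\le S+RG*q$. After $k$ iterations, the remainder on a bounded time interval is $O(C^k/k!)$, so
\begin{equation}
n\le G*\sum_{k\ge0}(RG)^{*k}*S.
\label{eq:series}
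\end{equation}
Take $(s,\kappa)\in\cD$ and $s'>s$. Then $\Phi(s',\kappa)<1$, and $S$ is bounded by a multiple of $e^{s't-\kappa x}$. Summing the geometric series gives $|n|\le Ce^{s't-\kappa x}$. For $c>V$, we can choose $\kappa>0$ and $s'<c\kappa$, which proves exponential decay on $x\ge ct$. The left edge is treated with $\kappa<0$.

If $\Phi(0,0)<1$, the measure convolved with $S$ in equation~(\ref{eq:series}) is finite. Its mass at large ages tends to zero, so $n\to0$ uniformly.

\subsection{The range of velocities}

From now on, $(0,0)\notin\cD$. For $c>c_{\max}$ and $\kappa>0$, the entries of $\hat G(c\kappa,\kappa)$ are at most $1/[\kappa(c-c_{\max})]$. Taking $\kappa$ large gives $V\le c_{\max}$. Similarly, $\Vl\ge c_{\min}$.

The set $\cD$ is closed and convex and contains $(s,0)$ for large $s$. Separating it from the origin gives $c_0$ and $\delta>0$ with $s-c_0\kappa\ge\delta$ on $\cD$. Next, take $c\in(c_{\min},c_{\max})$ and apply equation~(\ref{eq:minor}) to a small disk $E$ centered at $(1,c)$. On half of this disk, $\kappa(y-c\tau)\ge0$, so $\Phi\ge\mathrm{const}\cdot e^{(c\kappa-s)/2}$ whenever $s<c\kappa$. Hence, $s-c\kappa$ is bounded below on~$\cD$.

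For small $\epsilon>0$, these two bounds show that $s>[(1-\epsilon)c_0+\epsilon c]\kappa$ on $\cD$. The bracket therefore lies in $[\Vl,V]$. Using two different values of $c$, we obtain $\Vl<V$.

\subsection{Amplification along a ray}

Fix $c\in(\Vl,V)$, and set $e=(1,c)$, $\xi=y-c\tau$, and $\cB_L=\{|\tau|\le L,\ |\xi|\le L\}$. We show that, for a suitable $T$, the convolution powers of $\mu_T$ put arbitrarily large mass in a box $\tau e+\cB_1$.

By equation~(\ref{eq:V}), $\Phi(c\kappa,\kappa)>1$ for all real $\kappa$. Also, $\Phi_2(c\kappa,\kappa)\to\infty$ as $|\kappa|\to\infty$, because $\mu_2$ has mass at both signs of $\xi$. The open sets $\{\kappa:\Phi_T(c\kappa,\kappa)>1\}$ thus increase with $T$, cover the real line, and have compact complements. We can therefore fix $T$ such that
\[
\omega=\min_\kappa\Phi_T(c\kappa,\kappa)>1.
\]

Let $\kappa$ be the minimizer and $w$ the corresponding left Perron vector. The measures $w_\alpha e^{\kappa\xi}(\mu_T)_{\alpha\beta}/(\omega w_\beta)$ define a random walk that changes its type from $\beta$ to $\alpha$ and makes a bounded step. The stationary mean of the step in $\xi$ is $d\ln\Phi_T(c\kappa,\kappa)/d\kappa=0$. Observed at the returns to its initial type, $\xi$ is a one-dimensional random walk with independent increments of mean zero. Such a walk returns to every neighborhood of its starting point infinitely often~\cite{ChungFuchs}.

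The probabilities that $|\xi|\le1$ after $k$ steps thus have an infinite sum, and they exceed $k^{-2}$ for infinitely many $k$. For these $k$, the entries of $\mu_T^{*k}$ have total mass at least $\mathrm{const}\cdot\omega^k/k^2$ in the strip $|\xi|\le1$, $0\le\tau\le kT$. This strip is covered by $O(k)$ boxes. Hence, for every $\Gamma$, there are $k$ and $\tau^*\ge0$ such that
\begin{equation}
\sum_{\alpha,\beta\in\cI}(\mu_T^{*k})_{\alpha\beta}(\tau^*e+\cB_1)\ge\Gamma.
\label{eq:amplify}
\end{equation}

\subsection{Persistence behind the front}

Let $m(z)$ be the infimum of $\min_\alpha n_\alpha$ over $z+\cB_1$. Since $e\in\cC$, for each $L$ there is $\tau_L>0$ with $\tau e+\cB_{L+1}\subset\cC$ for $\tau\ge\tau_L$. Equation~(\ref{eq:harnack}) gives
\begin{equation}
m(z+\tau e)\ge\gamma(L,\tau)\int_{z+\cB_L}\big(|n|+|q|\big),\qquad\tau\ge\tau_L,
\label{eq:transport}
\end{equation}
where $\gamma(L,\tau)$ is bounded away from zero on bounded intervals of $\tau$.

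Choose $\varepsilon>0$ such that $R(n)\ge(1-1/T)R$ for $|n|\le\varepsilon$, and call a point \emph{crowded} if $|n|>\varepsilon$ there. At uncrowded points, $q_\cI\ge\mu_T*q_\cI$. At uncrowded points of $z+\cB_1$, we also have $q_\alpha\ge a\,m(z)$ for $\alpha\in\cI$, where $a=\frac12\min_{\alpha\in\cI}\sum_\beta R_{\alpha\beta}$.

Take $k$ and $\tau^*$ from equation~(\ref{eq:amplify}) with $\Gamma=1/[a\gamma(2,\tau_2)]$. Then take $L$ so large that $\cB_L$ contains every point reachable from $\cB_1$ in at most $k$ steps of $\mu_T$. None of these constants depends on $z$. There are two cases.

\emph{The crowded part of $z+\cB_L$ has area at least $2/(k+1)$.} Equation~(\ref{eq:transport}) gives
\[
m(z+\tau_Le)\ge m_*,\qquad m_*=\frac{2\varepsilon\gamma(L,\tau_L)}{k+1}.
\]

\emph{The crowded part has a smaller area.} Fix any sequence of $k$ steps of $\mu_T$. The starting points in $z+\cB_1$ for which one of the $k+1$ visited points is crowded occupy an area below~2, whereas $\cB_1$ has area~4. We iterate $q_\cI\ge\mu_T*q_\cI$ along the remaining paths and integrate over the starting point and the steps. By equation~(\ref{eq:amplify}),
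\[
\int_{z+\tau^*e+\cB_2}|q|\ge2a\Gamma m(z).
\]
Equation~(\ref{eq:transport}) now gives $m(z+(\tau^*+\tau_2)e)\ge2m(z)$.

Repeating this alternative produces a sequence of points along the ray, with spacings $\tau_L$ or $\tau^*+\tau_2$, at which $m\ge\min\{m(z),m_*\}$. Equation~(\ref{eq:transport}) with $L=1$ fills the intervals between them. Thus, for some $\gamma'>0$,
\begin{equation}
m(z+\tau e)\ge\gamma'\min\{m(z),m_*\}\quad\text{for all $z$ and all }\tau\ge\tau_1.
\label{eq:ray}
\end{equation}

Finally, choose $\Vl<c_1<c'\le c''<c_2<V$, and set $e_i=(1,c_i)$. Since $q\ge S$, equation~(\ref{eq:transport}) for $c_1$ shows that $m(\tau e_1)>0$ for some $\tau$. By equation~(\ref{eq:ray}), all $n_\alpha$ are bounded below on a fixed neighborhood of $\tau e_1$, uniformly for large $\tau$. Starting from these points, we apply equations~(\ref{eq:transport}) and~(\ref{eq:ray}) for $c_2$. This bounds $n_\alpha(\tau e_1+\tau'e_2)$ below, uniformly for all large $\tau$ and $\tau'$. For large $t$, such points cover $c't\le x\le c''t$, which proves equation~(\ref{eq:persist}).

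\section{Exact mappings to particles}
\label{app:mapping}

Let $\cD'$ be the set $\cD$ of the proposed particle model. By equation~(\ref{eq:V}), it suffices to show that $\cD'\subset\cD$, that both or neither contain the origin, and that in the latter case they meet the same rays from the origin.

\subsection{Nucleation proportional to elongation}

Let $\sigma(\kappa,k)=\lambda(M+\kappa\bv+k\bu)$. This function is convex, by Kingman's theorem applied to $e^{M+\kappa\bv+k\bu}$, and $\sigma(0,0)\le0$. Ignoring the loss at zero length can only add polymers, so
\begin{equation}
\int_0^\infty e^{kl}g_{\alpha\beta}(l)\,dl\le\int_0^\infty\big(e^{(A+k\bu)\tau}\big)_{\alpha\beta}\,d\tau<\infty\quad\text{if }s>\sigma(\kappa,k).
\label{eq:free}
\end{equation}

In Sec.~\ref{sec:death}, $RH=bI$, so equation~(\ref{eq:dispersion}) reads $\lambda(K)\le-b$, while $\cD'=\{s\ge\sigma(\kappa,b)\}$. If $s>\sigma(\kappa,b)$, equation~(\ref{eq:free}) shows that $\hat G$ is finite and $\lambda(K)<-b$. Since $\cD$ is closed, $\cD'\subset\cD$.

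Conversely, let $(s,\kappa)\in\cD$, and let $Kj=-kj$ with $j>0$ and $k\ge b$. By equation~(\ref{eq:Riccati}), $Hj$ is a nonnegative eigenvector of $M+\kappa\bv+k\bu$ with eigenvalue $s$. Hence $s=\sigma(\kappa,k)$. With $\vartheta=b/k\in(0,1]$, convexity gives
\[
\sigma(\vartheta\kappa,b)\le\vartheta\sigma(\kappa,k)+(1-\vartheta)\sigma(0,0)\le\vartheta s.
\]
Thus $(\vartheta s,\vartheta\kappa)\in\cD'$, which proves equation~(\ref{eq:mapping}).

\subsection{The general two-state polymer}

Write $H=(1,h)^{\mathsf T}/u_+$. Then $K=(A_{11}+f_-h)/u_+$, and equations~(\ref{eq:Riccati}) and~(\ref{eq:dispersion}) become
\[
\Pi(h,s,\kappa)\equiv\frac{f_+}{h}+A_{22}+\eta(A_{11}+f_-h)=0,\qquad
0<h\le h_*\equiv-\frac{A_{11}+R_+}{f_-+R_-}.
\]
The function $\Pi$ is jointly convex for $h>0$ and diverges as $h\to0$. Hence, $(s,\kappa)\in\cD$ if and only if $\Pi\le0$ for some $h\in(0,h_*]$.

Let $B=\Lambda+\kappa\,\mathrm{diag}(v_1,v_2)-s$, with the parameters of equation~(\ref{eq:twomap}). Substitution gives
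\[
h_*=-\frac{B_{11}}{B_{12}},\qquad\Pi(h_*,s,\kappa)=(1+\chi)\left(\frac{B_{21}}{h_*}+B_{22}\right).
\]
Therefore, $\cD'=\{\lambda(B)\le0\}=\{h_*>0,\ \Pi(h_*,s,\kappa)\le0\}\subset\cD$.

At the origin, $h_0=(f_++d_+)/f_-$ satisfies $\Pi(h_0,0,0)\le0$ and $h_*\le h_0$. If the origin is in $\cD$, convexity in $h$ gives $\Pi(h_*,0,0)\le0$, so it is also in $\cD'$.

Otherwise, take a ray that meets $\cD$. Let $(s,\kappa)$ be its point in $\cD$ closest to the origin, with a corresponding $h$. If $h<h_*$, the triple $(\vartheta h+(1-\vartheta)h_0,\vartheta s,\vartheta\kappa)$ satisfies both inequalities for $\vartheta$ slightly below one, a contradiction. Hence $h=h_*$ and $(s,\kappa)\in\cD'$. This proves equation~(\ref{eq:twomap}).

Equation~(\ref{eq:twoV}) now follows from the two-state particle solution of Ref.~\cite{IGCK}, which we obtain in the required form as follows. On the line $s=c\kappa$ with $c=(v_1+\zeta^2v_2)/(1+\zeta^2)$ and $\zeta>0$, the entry $B_{11}$ takes all real values, while $B_{11}+\zeta^2B_{22}=\Lambda_{11}+\zeta^2\Lambda_{22}$ is constant. A point is in $\cD'$ when $B_{11}<0$ and $B_{11}B_{22}\ge\Lambda_{12}\Lambda_{21}$. By the inequality of arithmetic and geometric means, the line misses $\cD'$ if and only if
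\[
\Lambda_{11}+2\zeta\sqrt{\Lambda_{12}\Lambda_{21}}+\zeta^2\Lambda_{22}>0.
\]
The velocity $V$ corresponds to the infimum of such $\zeta$. It is zero for $\Lambda_{11}\ge0$ and is given by equation~(\ref{eq:twoV}) otherwise.

\section{Algebraic degree of the velocity}
\label{app:galois}

Let $X$ be the complex projective curve $\det(s-\kappa\bv-\Lambda^0)=0$. For a cyclic permutation matrix $\Lambda^0$, its equation is $\prod_\alpha(s-\kappa v_\alpha)=1$, and it is smooth because the $v_\alpha$ are distinct. Therefore, $X$ is smooth for all $\Lambda^0$ outside a proper algebraic subset, which is the meaning of ``generic'' in Sec.~\ref{sec:galois}. By Pl\"ucker's formula, the tangent lines of a smooth plane curve of degree $N$ form an irreducible curve $X^*$ of degree $N(N-1)$ in the dual plane.

When $\lambda(\Lambda)>0$, the ratio in equation~(\ref{eq:particle}) diverges as $\kappa\to0$. If state~1 is the fastest, then $\lambda(\Lambda+\kappa\bv)-v_1\kappa$ decreases to $\Lambda_{11}$ as $\kappa\to\infty$. The region of interest is thus the nonempty open set $\Lambda_{11}<0<\lambda(\Lambda)$, and there the infimum is attained at a finite~$\kappa$. Since
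\[
\lambda(\Lambda+\kappa\bv)=a+\lambda\big(\Lambda^0+(\kappa+b)\bv\big),
\]
$V$ is the slope of a tangent to $X$ through the point $(\kappa,s)=(b,-a)$.

The lines through a general point form a general line in the dual plane. We use the following theorem of Harris: the intersection points of an irreducible complex plane curve with a general line have the full symmetric group as their monodromy group, and this group is their Galois group~\cite{Harris}. For general $(a,b)$, the $N(N-1)$ tangents have distinct finite slopes. These slopes are therefore the roots of an irreducible polynomial over $\mathbb C(a,b)$ with Galois group $S_{N(N-1)}$. This group is not solvable for $N\ge3$, so no root is expressible by radicals.

\section{Calculation of the gap velocity}
\label{app:gap}

\subsection{General formula}

For short-lived polymers, $\sigma(0,k)<0$ for some $k\ge0$. Indeed, $k=0$ works if some $d_\alpha>0$. Otherwise, a small $k$ works, because $\partial_k\sigma(0,0)$ is the mean elongation rate. By equation~(\ref{eq:free}), $\hat G$ is finite near the origin, so $\Phi$ is analytic there.

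Let $w$ and $j$ be the left and right Perron vectors of the $\cI\times\cI$ block of $R\hat G(0,0)$. Let $\langle\cdot\rangle$ denote the average with weight $w\,(RG)_{\cI\times\cI}(d\tau,dy)\,j$. First-order perturbation theory gives $\partial_s\ln\Phi=-\langle\tau\rangle$ and $\partial_\kappa\ln\Phi=\langle y\rangle$ at the origin.

If $c>\langle y\rangle/\langle\tau\rangle$, then $\Phi(c\kappa,\kappa)<\Phi(0,0)$ for some small $\kappa>0$. Since $\Phi$ is proportional to $r$, this point lies in $\cD$ for $r$ slightly above $r^{\gap}$, and so $V\le c$. In the same way, $\Vl\ge c$ near the onset for every $c<\langle y\rangle/\langle\tau\rangle$. Together with $\Vl<V$, this proves equation~(\ref{eq:gap}).

\subsection{Multistep catastrophe}

Let $\pi$ be the distribution with which polymers enter the growing states. Let $C_+$ be the sum of the growing components of $\hat G\pi$, and let $C_-$ be its shrinking component. The matrix $R$ has rank one, and $\Phi=R_+C_+$. Denote the Laplace transform of the duration of a growth phase by $1-\psi(a)$, so that $\psi(a)=\theta_1a-\theta_2a^2/2+O(a^3)$. We work near the origin and set
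\[
a=s-\kappa v_+,\qquad\eta=v_-/v_+,\qquad\nu=f_-/\eta,\qquad J=1+f_-C_-.
\]

Equations~(\ref{eq:Riccati}) and~(\ref{eq:Ghat}) imply $-A\hat G\pi=\bu H\pi$. The growing rows of this identity describe growth phases started with total flux $J$. They give $C_+=J\psi(a)/a$ and a catastrophe flux $J[1-\psi(a)]$. The shrinking row reads
\[
(s+\kappa v_-+f_-)C_--J[1-\psi(a)]=-Z(s),
\]
where $Z=v_-(H\pi)_-$ does not depend on $\kappa$ because the polymers are anchored. Eliminating $C_-$, we find
\begin{equation}
J\left[(1+\eta^{-1})s-a+\nu\psi(a)\right]=(1+\eta^{-1})s-a+\nu[1-Z(s)].
\label{eq:J}
\end{equation}

The unknown function $Z$ can be removed by a cancellation argument familiar from queueing theory. Since $\nu\theta_1<1$, the bracket on the left vanishes on an analytic curve
\[
a=a_0(s)=\frac{1+\eta^{-1}}{1-\nu\theta_1}\,s+O(s^2).
\]
Because $J$ is finite, the right side of equation~(\ref{eq:J}) vanishes on this curve too, so it equals $a_0-a$. The bracket equals $a_0-a-\nu[\psi(a_0)-\psi(a)]$. In terms of the divided difference $\psi[a,a']=[\psi(a)-\psi(a')]/(a-a')$,
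\begin{equation}
\Phi=\frac{R_+\psi[a,0]}{1-\nu\psi[a,a_0]}
=\frac{R_+\theta_1}{1-\nu\theta_1}\left[1-\frac{\theta_2}{2\theta_1}\,\frac{a+\nu\theta_1a_0}{1-\nu\theta_1}+O(s^2+\kappa^2)\right].
\end{equation}
Setting $\Phi(0,0)=1$ gives $R_+^{\gap}=1/\theta_1-\nu$. The second moment $\theta_2$ multiplies both first derivatives of $\Phi$ and cancels from equation~(\ref{eq:gap}). What remains is $V^{\gap}=v_+(1-\nu\theta_1)/(1+\nu\theta_1/\eta)$, which is equation~(\ref{eq:aging}).

\begin{thebibliography}{99}
\bibitem{vanSaarloos} W. van Saarloos, Front propagation into unstable states, Phys. Rep. \textbf{386}, 29 (2003).
\bibitem{Dogterom} M. Dogterom and S. Leibler, Physical aspects of the growth and regulation of microtubule structures, Phys. Rev. Lett. \textbf{70}, 1347 (1993).
\bibitem{IKM} K. Ishihara, K. S. Korolev, and T. J. Mitchison, Physical basis of large microtubule aster growth, eLife \textbf{5}, e19145 (2016).
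\bibitem{IGCK} K. Ishihara, A. B. George, R. Cornelius, and K. S. Korolev, Traveling fronts in self-replicating persistent random walks with multiple internal states, arXiv:2004.08313 (2020).
\bibitem{Schwetlick} H. R. Schwetlick, Travelling fronts for multidimensional nonlinear transport equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17}, 523 (2000).
\bibitem{BCN} E. Bouin, V. Calvez, and G. Nadin, Propagation in a kinetic reaction-transport equation: travelling waves and accelerating fronts, Arch. Ration. Mech. Anal. \textbf{217}, 571 (2015).
\bibitem{BC} E. Bouin and N. Caillerie, Spreading in kinetic reaction-transport equations in higher velocity dimensions, arXiv:1705.02191 (2017).
\bibitem{LRSY} Y. Liang, Y.-X. Ren, Q. Shi, and F. Yang, From multitype branching Brownian motions to branching Markov additive processes, arXiv:2512.21159 (2025).
\bibitem{Gardner} M. K. Gardner, M. Zanic, C. Gell, V. Bormuth, and J. Howard, Depolymerizing kinesins Kip3 and MCAK shape cellular microtubule architecture by differential control of catastrophe, Cell \textbf{147}, 1092 (2011).
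\bibitem{Jemseena} V. Jemseena and M. Gopalakrishnan, Effects of aging in catastrophe on the steady state and dynamics of a microtubule population, arXiv:1412.5062 (2014).
\bibitem{Lavi} I. Lavi, S. F\"urthauer, D. J. Needleman, and M. J. Shelley, Proliferating against the current: how multistep branching nucleation can sort microtubule polarity in the spindle, arXiv:2611.16200 (2026).
\bibitem{BMD} F. van den Bosch, J. A. J. Metz, and O. Diekmann, The velocity of spatial population expansion, J. Math. Biol. \textbf{28}, 529 (1990).
\bibitem{Biggins} J. D. Biggins, The growth and spread of the general branching random walk, Ann. Appl. Probab. \textbf{5}, 1008 (1995).
\bibitem{Thieme} H. R. Thieme, Density-dependent regulation of spatially distributed populations and their asymptotic speed of spread, J. Math. Biol. \textbf{8}, 173 (1979).
\bibitem{Girardin} L. Girardin, Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior, Nonlinearity \textbf{31}, 108 (2018).
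\bibitem{Rogers} L. C. G. Rogers, Fluid models in queueing theory and Wiener--Hopf factorization of Markov chains, Ann. Appl. Probab. \textbf{4}, 390 (1994).
\bibitem{Latouche} G. Latouche and G. T. Nguyen, Analysis of fluid flow models, arXiv:1802.04355 (2018).
\bibitem{Bean} N. G. Bean and M. M. O'Reilly, A stochastic two-dimensional fluid model, Stoch. Models \textbf{29}, 31 (2013).
\bibitem{Williams} D. Williams, A dynamical-system picture of a simple branching-process phase transition, arXiv:1011.6513 (2010).
\bibitem{Kingman} J. F. C. Kingman, A convexity property of positive matrices, Quart. J. Math. \textbf{12}, 283 (1961).
\bibitem{ChungFuchs} K. L. Chung and W. H. J. Fuchs, On the distribution of values of sums of random variables, Mem. Amer. Math. Soc. \textbf{6} (1951).
\bibitem{Harris} J. Harris, Galois groups of enumerative problems, Duke Math. J. \textbf{46}, 685 (1979); E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris, \emph{Geometry of Algebraic Curves}, Vol.~I (Springer, 1985), Ch.~III, \S1.
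\end{thebibliography}

\end{document}
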